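\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Two-point motions of affine interval maps]{A short proof of the two-point trichotomy for affine expanding and contracting interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homburg and Kalle showed that random compositions of $x\mapsto Nx \pmod 1$ and the $M$ inverse branches of $x\mapsto Mx\pmod 1$ have synchronizing, intermittent or diverging two-point motions, according to the sign of the Lyapunov exponent. We give a short self-contained proof for all $M,N\ge2$. Lebesgue measure remains stationary after conditioning on the sequence of slopes. This bounds both the probability that a discontinuity cuts the image of the unit interval and the total length of the branches that are not onto, and the three cases follow from these two bounds.

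We also recover their stationary measures for multiplicatively dependent $M,N$, and correct the asymptotics at the diagonal in part of the parameter range.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the main theorem of Homburg and Kalle \cite{HK} on the distance between two orbits of a random affine interval map. The setting is the following. Fix integers $M,N\ge2$ and define maps of $[0,1)$ by
\[
f_0(x)=Nx \pmod 1,\qquad f_i(x)=\frac{x+i-1}{M},\quad 1\le i\le M .
\]
Fix $0<p_0<1$, put $p_i=(1-p_0)/M$ for $1\le i\le M$, and let $\nu$ be the corresponding Bernoulli measure on $\Sigma=\{0,\ldots,M\}^{\mathbb N}$. The compositions $f^n_\omega=f_{\omega_{n-1}}\circ\cdots\circ f_{\omega_0}$ have Lyapunov exponent
\[
L=p_0\ln N-(1-p_0)\ln M .
\]
The two-point maps are $f_i^{(2)}(x,y)=(f_i(x),f_i(y))$. A measure on $[0,1)^2$ is \emph{stationary} if it is fixed by
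\[
\mathcal P=\sum_{i=0}^M p_i\,\big(f_i^{(2)}\big)_* .
\]
We write $\lambda$ for Lebesgue measure in any dimension, $\Delta$ for the diagonal of $[0,1)^2$, and $\Delta_\varepsilon=\{(x,y)\,;\,|x-y|<\varepsilon\}$.

\begin{theorem}\label{t:main}
The following holds for all $M,N\ge2$ and $0<p_0<1$.
\begin{itemize}
\item[(i)] If $L<0$, then for $\nu$-almost all $\omega$ we have $|f^n_\omega(x)-f^n_\omega(y)|\to0$, uniformly in $x,y\in[0,1)$.

\item[(ii)] If $L=0$, then for $\nu$-almost all $\omega$, all $x,y\in[0,1)$ and all $\varepsilon>0$,
\[
\lim_{n\to\infty}\frac1n\big|\{0\le i<n\,;\,|f^i_\omega(x)-f^i_\omega(y)|<\varepsilon\}\big|=1 .
\]
Moreover, for $\nu$-almost all $\omega$, all $x,y$ and all $0<\beta<1/(N+1)$, the distance $|f^n_\omega(x)-f^n_\omega(y)|$ either vanishes for some $n$ or exceeds $\beta$ for infinitely many $n$.

\item[(iii)] If $L>0$, then for $\nu\times\lambda$-almost all $(\omega,x,y)$ the limit
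\[
P(\varepsilon)=\lim_{n\to\infty}\frac1n\big|\{0\le i<n\,;\,|f^i_\omega(x)-f^i_\omega(y)|<\varepsilon\}\big|
\]
exists for all $\varepsilon>0$, and $P(\varepsilon)\to0$ as $\varepsilon\to0$. In fact there is a unique absolutely continuous stationary probability measure $\mu^{(2)}$, its density is bounded away from zero, and $P(\varepsilon)=\mu^{(2)}(\Delta_\varepsilon)$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{HK}, stated with null sets that do not depend on $x,y$, with an explicit range for $\beta$, and with the last sentence of (iii) added. Theorem and section numbers for \cite{HK} refer to the arXiv version.

\vskip .2cm
The difficulty lies in the discontinuities of $f_0$, which can separate nearby points however small the slope of $f^n_\omega$ is. We describe for each case how this was handled before and how it is handled here.

\begin{description}[leftmargin=1.5em]
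\item[\underline{$L<0$}] The proof in \cite{HK} uses the Borel--Cantelli lemma to keep a typical orbit away from the discontinuities, grows an interval around that orbit, and ends with a density point argument. We follow the whole interval $[0,1)$ up to the first time $T$ at which it is cut. A union bound shows that $T=\infty$ with positive probability.

\item[\underline{$L=0$}] In \cite{HK} the image of an interval is kept below a threshold that shrinks with time. This calls for a count of the graphs of a multivalued map and for an appendix on random walks with moving barriers. We use the same time $T$ as before, with no threshold, and Wald's identity shows that it has infinite mean. The passage from an infinite mean to a set of times of full density by the strong law of large numbers goes back to Athreya and Schuh \cite{AS}, and is also used in \cite{GH,HK}.

\item[\underline{$L>0$}] Here \cite{HK} relies on the theory of invariant densities for random expanding maps of Buzzi \cite{Bu} and of Batayneh and Gonz\'alez-Tokman \cite{BG}. We show that the branches of $f^n_\omega$ that are onto have mean total length bounded below. Fatou's lemma then produces a stationary density. This step is in the spirit of the lower function method of Lasota and Yorke \cite{LY}.
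\end{description}

Conditioning on the slopes is already present in the multivalued maps of \cite{HK}. The simplification comes from applying it to a uniformly distributed initial point instead of a fixed one, which removes the arithmetic of $M$ and $N$ from the problem. Summing the probabilities of passing near a discontinuity is a classical device for maps with singularities \cite{KS}. For $M=N$, cutting times and full branches appear in Takahasi's study of heterochaos baker maps \cite{Ta}, where they are counted in a Markov diagram. Goverse, Homburg and Lamb \cite{GHL} prove a similar trichotomy for smooth circle maps with absolutely continuous noise, by spectral methods that do not cover the present setting.

\vskip .2cm
The second theorem of \cite{HK} concerns multiplicatively dependent pairs, and we prove it as well. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

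\begin{theorem}\label{t:main2}
Let $N=\kappa^k$ and $M=\kappa^\ell$ for integers $\kappa\ge2$ and $k,\ell\ge1$.
\begin{itemize}
\item[(i)] Lebesgue measure on $\Delta$ is stationary for every $p_0$.
\item[(ii)] If $L=0$, there is an infinite, $\sigma$-finite, absolutely continuous stationary measure with full support.
\item[(iii)] If $L>0$, let $\zeta$ be the unique root in $(0,1)$ of $p_0z^{k+\ell}-z^\ell+1-p_0$ and put $\theta=-\ln\zeta/\ln\kappa$. The density of $\mu^{(2)}$ is bounded if and only if $\zeta\kappa<1$, that is, $\theta>1$. As $\varepsilon\to0$,
\[
\mu^{(2)}(\Delta_\varepsilon)\asymp
\begin{cases}
\varepsilon^\theta,&\theta<1,\\
\varepsilon\ln(1/\varepsilon),&\theta=1,\\
\varepsilon,&\theta>1.
\end{cases}
\]
\end{itemize}
\end{theorem}

In \cite[Theorem~1.2]{HK} the order $\varepsilon^\theta$ is stated for all $\theta$. This needs correction when $\theta\ge1$. For instance, $M=N=2$ and $p_0=4/5$ give $\theta=2$, whereas a density that is bounded below gives $\Delta_\varepsilon$ mass at least a constant times $\varepsilon$.

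\vskip .2cm
Section~\ref{s:prelim} contains the two bounds on which the proof rests. Section~\ref{s:2point} proves Theorem~\ref{t:main}, one sign of $L$ at a time, and then Theorem~\ref{t:main2}. Section~\ref{s:final} records two by-products. We use no result of \cite{HK}, and the only outside tools are textbook facts from probability and ergodic theory \cite{Du}.

\section{Random compositions with given slopes}\label{s:prelim}

\subsection{Lebesgue measure is conditionally stationary}
Let $\sigma$ be the left shift on $\Sigma$. For $\omega\in\Sigma$ put
\[
(\eta_j,a_j)=\begin{cases}(0,N),&\omega_j=0,\\ (1,1/M),&\omega_j\ne0,\end{cases}
\qquad\qquad D_n=a_0a_1\cdots a_{n-1},\quad D_0=1 .
\]
Then $f^n_\omega$ is piecewise affine with slope $D_n$, and $\ln D_n$ is a random walk whose steps have mean $L$. The slopes depend on $\omega$ only through $\eta=(\eta_j)_{j\ge0}$.

Let $\nu_\eta$ be the law of $\omega$ given $\eta$. Under $\nu_\eta$ the symbols $\omega_j$ with $\eta_j=1$ are independent and uniform on $\{1,\ldots,M\}$. We write $\E$ and $\E_\eta$ for integration against $\nu$ and $\nu_\eta$, and $\E[X;A]$ for $\E[X\mathbf 1_A]$.

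\begin{lemma}\label{l:uniform}
For every $\eta$ and $n$, the point $f^n_\omega(x)$ is uniformly distributed on $[0,1)$ when $(\omega,x)$ has law $\nu_\eta\times\lambda$.
\end{lemma}

\begin{proof}
We have $(f_0)_*\lambda=\lambda$ and $\frac1M\sum_{i=1}^M(f_i)_*\lambda=\lambda$. Since $\omega_n$ is independent of $f^n_\omega(x)$, the claim follows by induction.
\end{proof}

\subsection{Cuts and full branches}
The \emph{first cut} is the stopping time
\[
T(\omega)=\inf\{n\ge1\,;\,f^n_\omega\text{ is not affine on }[0,1)\}\in\mathbb N\cup\{\infty\}.
\]
For $n<T$ the set $f^n_\omega([0,1))$ is an interval of length $D_n$. In particular $D_n\le1$.

\begin{lemma}\label{l:cut}
For every $\eta$ and $n\ge 0$ we have $\nu_\eta(T=n+1)\le 2N(1-\eta_n)D_n$.
\end{lemma}

\begin{proof}
If $T(\omega)=n+1$, then $\eta_n=0$ and the interval $f^n_\omega([0,1))$ contains one of the points $1/N,\ldots,(N-1)/N$. So for every $x$, the point $f^n_\omega(x)$ is within $D_n$ of one of them. By Lemma~\ref{l:uniform} this has probability at most $2ND_n$.
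\end{proof}

A \emph{full branch} of $f^n_\omega$ is an interval that $f^n_\omega$ maps affinely onto $[0,1)$. A full branch containing $x$ equals $\{x+(z-f^n_\omega(x))/D_n\,;\,z\in[0,1)\}$, so distinct full branches are disjoint. If $q_n(\omega)$ denotes their total length, then
\begin{equation}\label{e:lower}
(f^n_\omega)_*\lambda\ \ge\ q_n(\omega)\,\lambda .
\end{equation}

\begin{lemma}\label{l:full}
For every $\eta$ and $n\ge0$ we have $\E_\eta\, q_n\ge 1-2\sum_{j<n}\eta_jD_j/D_n$.
\end{lemma}

\begin{proof}
Write $x_j=f^j_\omega(x)$ and $r_j=D_j/D_n$. By Lemma~\ref{l:uniform}, the condition
\begin{equation}\label{e:good}
r_j\le x_j\le1-r_j\quad\text{for all $j<n$ with $\eta_j=1$}
\end{equation}
fails with $\nu_\eta\times\lambda$-probability at most $2\sum_{j<n}\eta_jr_j$. It therefore suffices to show that \eqref{e:good} places $x$ in a full branch.

For $z\in[0,1)$ put $z_j=x_j+r_j(z-x_n)$, so that $z_n=z$. We check by downward induction on $j<n$ that $z_j\in[0,1)$ and $f_{\omega_j}(z_j)=z_{j+1}$. If $\eta_j=1$, then $z_j\in[0,1)$ by \eqref{e:good}, and $f_{\omega_j}(z_j)=z_{j+1}$ because $f_{\omega_j}$ is affine. If $\eta_j=0$, then $x_j=(x_{j+1}+i)/N$ for an integer $0\le i<N$. Hence $z_j=(z_{j+1}+i)/N$, and both claims follow.

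Thus $f^n_\omega(z_0)=z$, and the points $z_0$ form a full branch containing $x$.
\end{proof}

\section{Two-point dynamics}\label{s:2point}

Throughout this section we write
\[
d_n(\omega)=\sup_{x,y}|f^n_\omega(x)-f^n_\omega(y)|,\qquad C_m=\{\eta_0=\cdots=\eta_{m-1}=1\},
\]
with $C_0=\Sigma$. Since $f^n_\omega=f^{n-m}_{\sigma^m\omega}\circ f^m_\omega$, we have
\begin{equation}\label{e:restart}
d_n\le D_n/D_m\qquad\text{whenever }\ m\le n<m+T(\sigma^m\omega).
\end{equation}

\subsection{$L<0$ (Synchronization)}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
By the strong law of large numbers, $D_n\to0$ exponentially fast almost surely. So $Q=\sum_{n\ge0}(1-\eta_n)D_n$ is almost surely finite. On $C_m$ we have $Q=M^{-m}Q\circ\sigma^m$, and hence
\[
\nu(2NQ<1)\ge(1-p_0)^m\,\nu(2NQ<M^m)>0
\]
for large $m$. Lemma~\ref{l:cut} gives $\nu_\eta(T=\infty)\ge1-2NQ$, so $\nu(T=\infty)>0$. By ergodicity of the shift, almost every $\omega$ has $T(\sigma^m\omega)=\infty$ for some $m$. Then $d_n\le D_n/D_m\to0$ by \eqref{e:restart}.
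\end{proof}

\subsection{$L=0$ (Intermittency)}
A random walk with bounded nonzero steps of mean zero is almost surely unbounded above and below. So $\sup_nD_n=\infty$ almost surely, and
\[
\tau=\inf\{n\,;\,D_n>1\}
\]
is almost surely finite. Note that $T\le\tau$ and that $\tau$ depends only on $\eta$.

The idea of the next lemma is as follows. By Lemma~\ref{l:cut}, the cut tends to occur at a slope of order one, even if the sequence starts with many contractions. But a mean zero walk cannot climb, on average, in a time of finite mean.

\begin{lemma}\label{l:wald}
If $L=0$, then $\E\sum_{n<T}D_n<\infty$ and $\E T=\infty$.
\end{lemma}

\begin{proof}
Let $\E^m$ denote expectation conditional on $C_m$. On $C_m$ we have $D_m=M^{-m}$ and $T>m$. By the strict Jensen inequality, $\phi=\E\sqrt{a_0}>e^{L/2}=1$. For $n\ge m$,
\[
\E^m\Big[\sqrt{D_{(n+1)\wedge\tau}}-\sqrt{D_{n\wedge\tau}}\Big]=(\phi-1)\,\E^m\big[\sqrt{D_n}\,;\,\tau>n\big].
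\]
The left sides telescope and $D_{n\wedge\tau}\le N$, so
\begin{equation}\label{e:green}
\sum_{n\ge m}\E^m\big[\sqrt{D_n}\,;\,\tau>n\big]\le K:=\frac{\sqrt N}{\phi-1}\qquad\text{for all }m\ge0 .
\end{equation}
Taking $m=0$ proves the first claim, because $D_n\le\sqrt{D_n}$ for $n<\tau$.

If $T=n+1$, then $\tau>n$ and $D_T=ND_n$. As $C_m$, $\tau$ and $D_n$ depend only on $\eta$, Lemma~\ref{l:cut} and \eqref{e:green} give
\begin{equation}\label{e:top}
\E^m\big[D_T^{-1/2}\big]\le\sum_{n\ge m}\E^m\big[(ND_n)^{-1/2}\cdot2ND_n\,;\,\tau>n\big]\le2\sqrt N K .
\end{equation}

Suppose $\E T<\infty$, so that $\E^mT<\infty$ for each $m$. On $C_m$,
\[
\ln D_T=-m\ln M+\sum_{j\ge m}\mathbf 1_{\{T>j\}}\ln a_j .
\]
Each term of the sum has mean zero, since $\{T>j\}$ is determined by $\omega_0,\ldots,\omega_{j-1}$. As $\E^mT<\infty$, we may integrate term by term (this is Wald's identity). Using $-\ln t\le2t^{-1/2}$ and \eqref{e:top}, we find
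\[
m\ln M=\E^m[-\ln D_T]\le4\sqrt N K .
\]
This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
We restart after each cut. Put $Y=\sum_{n<T}D_n$ and
\[
T_0=0,\qquad T_{j+1}=T_j+T(\sigma^{T_j}\omega),\qquad Y_j=Y(\sigma^{T_j}\omega).
\]
Since $T$ is an almost surely finite stopping time, the pairs $(T_{j+1}-T_j,Y_j)$ are independent copies of $(T,Y)$. By \eqref{e:restart}, the sum of $d_i$ over $T_j\le i<T_{j+1}$ is at most $Y_j$. So for $j\ge1$ and $T_j\le n<T_{j+1}$,
\[
\frac1n\sum_{i<n}d_i\le\frac{Y_0+\cdots+Y_j}{j}\cdot\frac{j}{T_j}.
\]
By Lemma~\ref{l:wald} and the strong law of large numbers, almost surely the first factor tends to $\E Y<\infty$ and the second to $0$. The number of $i<n$ with $d_i\ge\varepsilon$ is at most $\varepsilon^{-1}\sum_{i<n}d_i$, so the first statement follows.

For the second statement, take $\omega$ with $\sup_nD_n=\infty$ and put $\delta_n=f^n_\omega(x)-f^n_\omega(y)$. Suppose that $|\delta_n|\le\beta$ for all $n\ge m$. For such $n$, the number $\delta_{n+1}-a_n\delta_n$ is an integer of modulus at most $(N+1)\beta<1$, so it is zero. Hence $\delta_n=\delta_mD_n/D_m$ for all $n\ge m$. Since $D_n$ is unbounded, $\delta_m=0$.
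\end{proof}

\subsection{$L>0$ (Divergence)}\label{s:pos}
We apply the estimate from the case $L<0$ in reversed time.

\begin{proposition}\label{p:density}
If $L>0$, there is an absolutely continuous stationary probability measure $\mu^{(2)}$ whose density is bounded away from zero.
\end{proposition}

\begin{proof}
Now $D_n$ grows exponentially, so $R=\sum_{j\ge0}\eta_j/D_{j+1}$ is almost surely finite. If $\eta_0=\cdots=\eta_{m-1}=0$, then $R=N^{-m}R\circ\sigma^m$. As before, it follows that $\nu(2R<1)>0$, and so $c=\E(1-2R)^+>0$.

Reversing the order of $\eta_0,\ldots,\eta_{n-1}$ preserves their law and turns the sum $\sum_{j<n}\eta_jD_j/D_n$ into $\sum_{j<n}\eta_j/D_{j+1}\le R$. Since $q_n\ge0$, Lemma~\ref{l:full} gives $\E q_n\ge c$ for all $n$. By \eqref{e:lower}, on $[0,1)^2$ we have
\begin{equation}\label{e:minor}
\mathcal P^n\lambda=\E\big[(f^n_\omega)_*\lambda\times(f^n_\omega)_*\lambda\big]\ \ge\ \E[q_n^2]\,\lambda\ \ge\ c^2\lambda .
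\end{equation}

On densities, $\mathcal P$ acts by a finite sum with positive coefficients,
\[
\mathcal Pg(z)=\sum_{i=0}^M\frac{p_i}{(f_i')^2}\sum_{w\,:\,f_i^{(2)}(w)=z}g(w),
\]
and it preserves integrals. Let $g=\liminf_n\mathcal P^n1$. Then $g\ge c^2$ almost everywhere by \eqref{e:minor}, and $\int g\,d\lambda\le1$ by Fatou's lemma. Moreover $\mathcal Pg\le\liminf_n\mathcal P^{n+1}1=g$. As $\mathcal Pg$ and $g$ have the same finite integral, $\mathcal Pg=g$ almost everywhere. Normalizing $g\lambda$ gives $\mu^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
By stationarity, the skew product $F(\omega,z)=(\sigma\omega,f^{(2)}_{\omega_0}(z))$ preserves $\nu\times\mu^{(2)}$, and this measure has the same null sets as $\nu\times\lambda$. It is ergodic by a standard argument, going back to Kakutani \cite{Ka}, which we include.

Let $\varphi$ be bounded and measurable with $\varphi\circ F=\varphi$, and put $u(z)=\E\varphi(\cdot,z)$. Then $u=\sum_ip_i\,u\circ f_i^{(2)}$. Expanding the square and using stationarity gives
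\[
\sum_ip_i\int\big(u\circ f_i^{(2)}-u\big)^2\,d\mu^{(2)}=0 .
\]
In particular $u\circ f_0^{(2)}=u$ almost everywhere. With Lebesgue measure, $f_0^{(2)}$ is the Bernoulli shift on $N^2$ symbols, so $u$ is almost everywhere constant. The conditional expectation of $\varphi=\varphi\circ F^n$ given $\omega_0,\ldots,\omega_{n-1}$ and $z=(x,y)$ is $u(f^n_\omega(x),f^n_\omega(y))$, which equals this constant. By martingale convergence, so does $\varphi$.

Ergodicity gives uniqueness: if $\mu'$ is an absolutely continuous stationary probability measure, then $\nu\times\mu'$ is invariant and absolutely continuous with respect to $\nu\times\mu^{(2)}$, hence equal to it.

By Birkhoff's theorem, for almost all $(\omega,x,y)$ the limit $P(\varepsilon)$ exists and equals $\mu^{(2)}(\Delta_\varepsilon)$ for all rational $\varepsilon>0$. The averages defining $P(\varepsilon)$ are monotone in $\varepsilon$, and $\varepsilon\mapsto\mu^{(2)}(\Delta_\varepsilon)$ is continuous, so the same holds for all $\varepsilon>0$. Finally, $\mu^{(2)}(\Delta_\varepsilon)\to\mu^{(2)}(\Delta)=0$ as $\varepsilon\to0$.
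\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\subsection{Multiplicatively dependent pairs}
The reduction to a reflected random walk below is that of \cite{HK}. In place of their analysis of the roots of the characteristic polynomial, we use Lindley's description of the stationary law \cite{Li} and the classical Cram\'er--Lundberg martingale bound.

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Part (i) follows from Lemma~\ref{l:uniform} with $n=1$.

For $h\ge0$, let $U_h$ be the set of pairs $(x,y)$ whose first $h$ digits in base $\kappa$ agree, and let $\lambda_h$ be the probability measure with density $\kappa^h\mathbf 1_{U_h}$. The map $f_0$ deletes the first $k$ digits, and a uniformly chosen contraction prepends $\ell$ uniform digits. Therefore
\[
\mathcal P\lambda_h=p_0\lambda_{(h-k)^+}+(1-p_0)\lambda_{h+\ell}.
\]
Let $S_n=-\ln D_n/\ln\kappa$, a random walk with steps $-k$ and $\ell$. Then $\sum_hb_h\lambda_h$ is stationary whenever $(b_h)$ is an invariant measure of the Markov chain $h\mapsto(h+S_1)^+$ on $\mathbb N$. If all $b_h$ are finite, the density $\sum_hb_h\kappa^h\mathbf 1_{U_h}$ is finite off $\Delta$, is at least $b_0$, and has essential supremum $\sum_hb_h\kappa^h$.

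(ii) The chain started at $0$ returns there at the almost surely finite time $\rho=\inf\{n\ge1\,;\,S_n\le0\}$. As for any recurrent state, the expected numbers $b_h$ of visits to $h$ at times $0\le n<\rho$ form an invariant measure, with $b_0=1$ and total mass $\E\rho$. They are finite, because invariance gives $b_hp_0^h\le b_0$. If $\E\rho$ were finite, Wald's identity would give $\E S_\rho=0$. This is impossible, since $S_\rho\le0$ with strict inequality when $\omega_0=0$. So $\sum_hb_h\lambda_h$ has the required properties.

(iii) Now $S_n\to-\infty$, so $H=\max_{n\ge0}S_n$ is almost surely finite. From $H=(S_1+H\circ\sigma)^+$ we see that $b_h=\nu(H=h)$ is invariant. By uniqueness, $\mu^{(2)}=\sum_hb_h\lambda_h$.

The function $t\mapsto\E e^{tS_1}$ is strictly convex, equals $1$ with negative slope at $t=0$, and tends to infinity as $t\to\infty$. So it equals $1$ at exactly one $t>0$, and the equation for $\zeta=e^{-t}$ is $p_0\zeta^{k+\ell}-\zeta^\ell+1-p_0=0$. Thus $\zeta^{-S_n}$ is a martingale of mean $1$ that tends to $0$. Stop it when first $S_n\ge h$, at which time $S_n<h+\ell$. The stopped martingale is bounded, so $\zeta^{h+\ell}\le\nu(H\ge h)\le\zeta^h$. Hence
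\[
\nu(\kappa^H>t)\asymp t^{-\theta},\qquad t\ge1 .
\]
The essential supremum of the density is $\E\kappa^H$, which is therefore finite exactly when $\theta>1$. By scaling, $\lambda_h(\Delta_\varepsilon)=\lambda(\Delta_{\varepsilon\kappa^h})\asymp\min(1,\varepsilon\kappa^h)$, uniformly in $h$ and $\varepsilon$. For $\varepsilon<1$ this gives
\[
\mu^{(2)}(\Delta_\varepsilon)\asymp\E\min(1,\varepsilon\kappa^H)=\varepsilon\int_0^{1/\varepsilon}\nu(\kappa^H>t)\,dt\asymp\varepsilon+\varepsilon\int_1^{1/\varepsilon}t^{-\theta}\,dt ,
\]
and the three cases follow.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{Ergodicity of the one-point motion}
The ergodicity argument in Section~\ref{s:pos} needs only a stationary probability measure equivalent to Lebesgue measure, and the ergodicity of the expanding map. Applied to $\lambda$ on $[0,1)$, it shows for every $p_0$ that $\nu\times\lambda$ is ergodic for $(\omega,x)\mapsto(\sigma\omega,f_{\omega_0}(x))$. In \cite{HK} this is proved separately for each sign of $L$, by a Hopf argument in three dimensions.

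\subsection{$d$-point motions}
For $d$ points, \eqref{e:minor} holds with $\E[q_n^d]\ge c^d$, and the rest of the argument is unchanged. So if $L>0$, the $d$-point motion has a unique absolutely continuous stationary probability measure for all $M,N\ge2$, and its density is at least $c^d$.

\end{document}
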